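\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\grk}{\mathfrak{k}}
\newcommand{\p}{\bar\partial}
\newcommand{\n}{\nabla}
\newcommand{\Xss}{X^{ss}}
\newcommand{\lap}{\bar\square}

\begin{document}

\title{A short proof of the quantization theorem for the Mumford quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group $G$ act on a smooth projective variety $X$ and
on a positive line bundle $L$. By a theorem of Teleman and Braverman,
the invariant cohomology of $L$ coincides, in every degree, with the
cohomology of the induced bundle on the Mumford quotient. We give a
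short proof, which needs neither a stratification of the unstable set
nor any spectral asymptotics. Let $\mu$ be the moment map. The Nakano
identity shows that the squared norm of a non-zero invariant class,
taken with the weight $e^{-t|\mu|^2/2}$, decays at most polynomially
in $t$. For a class vanishing on the semistable set it would decay
exponentially. In the other direction, forms pulled back from the
quotient are square integrable, so they extend to $X$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Restriction to the semistable set}
Let $X$ be a smooth complex projective variety of dimension $n$, let
$G$ be a complex reductive group acting on $X$, and let $L$ be a
positive $G$-equivariant line bundle. The \emph{semistable set} $\Xss$
is the complement of the common zeros of all invariant sections of the
positive powers of $L$, cf.\ \cite{MFK}. We write $\calO(L)$ for the
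sheaf of algebraic sections of $L$. A superscript $G$ indicates the
subspace of invariants.

Our aim is a simple proof of the following result.

\begin{Thm}\label{T:A}
If $G$ acts freely on $\Xss$, then the restriction map
\begin{equation}\label{E:rho}
   \rho:\ H^j(X,\calO(L))^G\ \longrightarrow\ H^j(\Xss,\calO(L))^G
\end{equation}
is an isomorphism for every $j\ge0$.
\end{Thm}

\begin{Rem}
The main theorem of \cite{Br} is the equality of the dimensions of the
two spaces in \eqref{E:rho}. The freeness assumption made there can be
dropped at small cost. We do this in Section~\ref{S:sing}, on which
nothing else depends.
\end{Rem}

\subsection{Historical remarks}
The case $j=0$ goes back to Guillemin and Sternberg \cite{GS}, and to
Sjamaar \cite{Sj} for singular quotients. The equality of Euler
characteristics is due to Meinrenken \cite{Me}. Tian and Zhang
\cite{TZ} reproved it analytically and obtained an inequality in each
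degree.

The full statement has been proved in two ways. Teleman
\cite[Prop.~2.11]{Te} showed that $\rho$ is bijective, for any action.
He uses the structure theory of the Kirwan--Ness strata, filters the
local cohomology along each stratum, and computes weights in the Lie
algebra cohomology of a parabolic subgroup. This method also covers
many other vector bundles, and varieties with rational singularities,
which we do not consider. It was carried over to derived categories in
\cite{HL}. Braverman \cite{Br} obtained the equality of dimensions
from the work of Tian and Zhang, and Zhang \cite{Zh} extended his
argument. That route requires estimates near all critical points of
$|\mu|^2$, where $\mu$ is the moment map, and a Bismut--Lebeau
analysis of the small eigenvalues near $\mu^{-1}(0)$.

In the proof below the critical points of $|\mu|^2$ are never
examined. The only property of the unstable set which we use is that
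it is a subvariety disjoint from $\mu^{-1}(0)$. Apart from the
construction of the quotient, the tools are textbook K\"ahler
geometry.

Several ideas are borrowed. The weight $e^{-t|\mu|^2/2}$ is equivalent
to the deformation of Tian and Zhang, whose Bochner formula already
contains the term $t|\mu|^2$. For a circle action and a weight linear
in $\mu$, a comparison of Laplacians similar to our
Theorem~\ref{T:id} was made by Witten \cite{Wi} and by Mathai and Wu
\cite[\S2]{MW}. Following a minimal $L^2$ norm along a family of
weights is in the spirit of Berndtsson and Lempert \cite{BL}. Our
proof of surjectivity adapts to forms the argument of \cite{GS,Sj},
which bounds an invariant section and then removes its singularities.
What appears to be new is the global identity \eqref{E:id} and the
growth argument based on it.

\subsection{The Mumford quotient}\label{SS:quot}
Suppose that $G$ acts freely on $\Xss$. Then, cf.\ \cite{MFK},
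$X_0=\Xss/G$ is smooth and projective, the projection $q:\Xss\to X_0$
is an affine morphism and a principal $G$-bundle, and
$L|_{\Xss}=q^*L_0$ for the line bundle $L_0=(L|_{\Xss})/G$. The \v Cech
complex of an affine cover of $X_0$ is the invariant part of the
\v Cech complex of the preimage of this cover. As $G$ is reductive,
we get
\begin{equation}\label{E:q}
   q^*:\ H^j(X_0,\calO(L_0))\ \xrightarrow{\ \sim\ }\
   H^j(\Xss,\calO(L))^G.
\end{equation}
So Theorem~\ref{T:A} can be restated as follows.

\begin{Thm}\label{T:B}
If $G$ acts freely on $\Xss$, then $(q^*)^{-1}\rho$ is an isomorphism
\[
   H^j(X,\calO(L))^G\ \simeq\ H^j(X_0,\calO(L_0)),\qquad j\ge0.
\]
\end{Thm}

Let $K\subset G$ be a maximal compact subgroup. It is Zariski dense,
so $K$ and $G$ have the same invariants in $H^j(X,\calO(L))$. If $0$
is a regular value of a moment map $\mu$ defined by $L$, and $K$ acts
freely on $\mu^{-1}(0)$, then $G$ acts freely on $\Xss$ and $X_0$ is
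the symplectic reduction $\mu^{-1}(0)/K$, cf.\ \cite[\S\S4,5]{GS}.
Thus Theorem~\ref{T:B} contains the symplectic form of the result as
well.

\subsection{Outline of the proof}
Put $\phi=|\mu|^2/2$, and let $\|\cdot\|_t$ be the $L^2$ norm with
weight $e^{-t\phi}$. Let $u_t$ be the form of least norm
$\|\cdot\|_t$ in a given invariant Dolbeault class. In
Section~\ref{S:inj} we show that
\[
   \int_X\phi\,|u_t|^2e^{-t\phi}\,dV\ \le\ \frac{n}{2t}\,\|u_t\|_t^2 .
\]
Consequently $\|u_t\|_t^2$ decays no faster than a power of $t$,
unless the class is zero. A class in the kernel of $\rho$ has a
representative supported in a set $\{\phi\ge\varepsilon\}$, so that
$\|u_t\|_t^2=O(e^{-\varepsilon t})$. Hence $\rho$ is injective.

In Sections~\ref{S:pull} and \ref{S:proof} we invert $\rho$. The
pull-back of a closed form on $X_0$ is square integrable on $X$,
because the graph of $q$ has finite volume. It therefore defines a
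cohomology class on $X$.

\section{The weighted Laplacian. Injectivity of the restriction}
\label{S:inj}

In this section the action of $G$ is arbitrary. On projective
varieties we identify algebraic and Dolbeault cohomology. We write
$\{A,B\}=AB+BA$.

\subsection{The moment map}
Choose $m>0$ such that $L^m$ is very ample, and a $K$-invariant
Hermitian product on $V=H^0(X,\calO(L^m))^*$. Then
$X\subset\mathbb P(V)$, and $L^{-m}$ is the tautological bundle. This
gives $L$ a $K$-invariant metric. Let $\n=\n'+\p$ be its Chern
connection. We give $X$ the K\"ahler form $\omega=i\n^2$, with volume
form $dV=\omega^n/n!$.

Let $\xi_1,\dots,\xi_r$ be an orthonormal basis of
$\grk=\operatorname{Lie}K$ for an $\operatorname{Ad}K$-invariant
metric. Let $v_a$ be the vector field on $X$ generated by $\xi_a$. The
components of the moment map $\mu$ are the real functions
\[
   \mu_a(x)\ =\ \frac{\langle i\xi_a\hat x,\hat x\rangle}{m\,|\hat x|^2},
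\]
where $\hat x\in V$ is any non-zero vector over $x$. The function
$\phi=\frac12\sum\mu_a^2$ is $K$-invariant.

Let $\calL_a$ be the derivative at $\tau=0$ of the pull-back of
$L$-valued forms by $\exp(\tau\xi_a)$. We recall the formulas of
Kostant \cite{Ko}:
\begin{equation}\label{E:Ko}
   \calL_a\ =\ \{\n,\iota_{v_a}\}-i\mu_a,
   \qquad\qquad d\mu_a\ =\ \iota_{v_a}\omega .
\end{equation}
Indeed, on sections of the tautological bundle $\calL_a-\n_{v_a}$ is
multiplication by $-\langle\xi_a\hat x,\hat x\rangle/|\hat x|^2$. This
and Cartan's formula give the first equality. The second one says that
$\calL_a$ commutes with $\n$.

The next lemma is the easy half of the Kempf--Ness theorem \cite{KN}.

\begin{Lem}\label{L:KN}
$\mu^{-1}(0)\subset\Xss$.
\end{Lem}
\begin{proof}
Let $\mu(x)=0$ and $\xi\in\grk$. The operator $i\xi$ is Hermitian, so
\[
   |e^{i\xi}\hat x|^2\ =\ \langle e^{2i\xi}\hat x,\hat x\rangle
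   \ \ge\ \langle(1+2i\xi)\hat x,\hat x\rangle\ =\ |\hat x|^2 .
\]
Since $G=K\exp(i\grk)$, the closure of $G\hat x$ does not contain $0$.
Invariant polynomials separate disjoint closed invariant subvarieties
of $V$. Hence some invariant homogeneous polynomial of positive degree
is non-zero at $\hat x$.
\end{proof}

\subsection{An identity for invariant forms}
For $t\ge0$, consider the $K$-invariant norm
\[
   \|u\|_t^2\ =\ \int_X|u|^2e^{-t\phi}\,dV
\]
on the spaces $\Omega^{p,j}(X,L)$ of smooth $L$-valued forms. Let
$\p^*_t$ and $\n'^*_t$ be the formal adjoints of $\p$ and $\n'$ for
this norm, and set
\[
   \lap_t=\{\p,\p_t^*\},\qquad \square_t=\{\n',\n'^*_t\}.
\]
Note that the connection $\n$ does \emph{not} change with $t$. Both
Laplacians are non-negative for the scalar product of $\|\cdot\|_t$.
Since $i\n^2=\omega$, the Bochner--Kodaira--Nakano identity
\cite[Ch.~VII, \S1]{De} reads
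\begin{equation}\label{E:BKN}
   \lap_0\ =\ \square_0+(j-n)\qquad\text{on }\Omega^{0,j}(X,L).
\end{equation}
Let $A_a$ and $B_a$ be the pointwise adjoints of $\p\mu_a\wedge$ and
$\partial\mu_a\wedge$, respectively.

\begin{Thm}\label{T:id}
Every $K$-invariant form $u\in\Omega^{0,j}(X,L)$ satisfies
\begin{equation}\label{E:id}
   \lap_tu\ =\ \square_tu+(j-n+2t\phi)\,u+t\sum_aA_a^*A_au .
\end{equation}
\end{Thm}
\begin{proof}
We have $\p_t^*=e^{t\phi}\p_0^*e^{-t\phi}=\p_0^*+t\sum\mu_aA_a$, and
in the same way $\n'^*_t=\n'^*_0+t\sum\mu_aB_a$. By the Leibniz rule,
\begin{equation}\label{E:two}
\begin{aligned}
   \lap_t&=\lap_0+t\sum_a\big(\mu_a\{\p,A_a\}+A_a^*A_a\big),\\
   \square_t&=\square_0+t\sum_a\big(\mu_a\{\n',B_a\}+B_a^*B_a\big).
\end{aligned}
\end{equation}
Write $v_a=v_a'+v_a''$, with $v_a'$ of type $(1,0)$. At a given point
choose coordinates in which $\omega=i\sum dz_l\wedge d\bar z_l$, so
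that the $dz_l$ are orthonormal. If
$v_a'=\sum c_l\,\partial/\partial z_l$, then \eqref{E:Ko} gives
$\p\mu_a=i\sum c_l\,d\bar z_l$ and
$\partial\mu_a=-i\sum\bar c_l\,dz_l$. Therefore
\[
   A_a=-i\,\iota_{v_a''},\qquad B_a=i\,\iota_{v_a'},\qquad
   \iota_{v_a}=i(A_a-B_a).
\]
As $u$ is invariant, \eqref{E:Ko} shows that
$\{\n,A_a-B_a\}u=\mu_au$. The part of bidegree $(0,j)$ of this
equation is
\[
   \{\p,A_a\}u-\{\n',B_a\}u\ =\ \mu_au .
\]
Also $B_au=0$, since $u$ has type $(0,j)$. Now subtract the two lines
of \eqref{E:two}, and use \eqref{E:BKN} and $\sum\mu_a^2=2\phi$.
\end{proof}

\begin{Cor}\label{C:est}
If $u\in\Omega^{0,j}(X,L)$ is $K$-invariant and $\lap_tu=0$, then
\[
   2t\int_X\phi\,|u|^2e^{-t\phi}\,dV\ \le\ n\,\|u\|_t^2 .
\]
\end{Cor}
\begin{proof}
Take the weighted scalar product of \eqref{E:id} with $u$. The
contributions of $\square_t$ and of $A_a^*A_a$ are non-negative.
\end{proof}

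\subsection{Polynomial versus exponential decay}

\begin{Thm}\label{T:inj}
Let $U$ be an open neighborhood of $\mu^{-1}(0)$. A $K$-invariant
class $c\in H^j(X,\calO(L))$ which vanishes in the Dolbeault
cohomology of $U$ is zero.
\end{Thm}
\begin{proof}
For $k=0,1,\dots$, let $u_k$ be the $\lap_k$-harmonic representative
of $c$. By Hodge theory it is the unique representative of least norm
$\|\cdot\|_k$. In particular, it is $K$-invariant.

Put $C=e^{\max\phi}$, so that $e^\phi\le1+C\phi$ on $X$, and fix an
integer $M\ge Cn/2$. For $k\ge1$, the minimality of $u_{k-1}$ and
Corollary~\ref{C:est} give
\[
   \|u_{k-1}\|_{k-1}^2\ \le\ \|u_k\|_{k-1}^2
   \ \le\ \int_X(1+C\phi)\,|u_k|^2e^{-k\phi}\,dV
   \ \le\ \Big(1+\frac Mk\Big)\|u_k\|_k^2 .
\]
Since $1+M/k\le\big(\frac{k+1}k\big)^M$, it follows that
\begin{equation}\label{E:poly}
   \|u_0\|_0^2\ \le\ (k+1)^M\,\|u_k\|_k^2 .
\end{equation}

By assumption, $u_0=\p\gamma$ on $U$ for a smooth form $\gamma$ (zero
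if $j=0$). Let $\chi\in C^\infty_c(U)$ be equal to $1$ near
$\mu^{-1}(0)$. The form $\alpha=u_0-\p(\chi\gamma)$ represents $c$,
and on its support $\phi\ge\varepsilon$ for some $\varepsilon>0$.
Hence $\|u_k\|_k^2\le\|\alpha\|_k^2\le e^{-\varepsilon k}\|\alpha\|_0^2$.
Letting $k\to\infty$ in \eqref{E:poly}, we obtain $u_0=0$.
\end{proof}

Taking $U=\Xss$, as Lemma~\ref{L:KN} allows, we get

\begin{Cor}\label{C:inj}
The map $\rho$ is injective, for any action of $G$.
\end{Cor}

\section{The pull-back map. Proof of Theorem~\ref{T:A}}\label{S:pull}

In this section and the next, $G$ acts freely on $\Xss$. We may assume
that $\Xss$ is non-empty, since otherwise Corollary~\ref{C:inj}
already proves the theorem.

\subsection{Forms pulled back from the quotient}
The set $X\setminus\Xss$ has measure zero. So a form on $\Xss$ can be
regarded as a form on $X$ with measurable coefficients.

\begin{Thm}\label{T:pull}
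Let $\beta\in\Omega^{0,j}(X_0,L_0)$ be $\p$-closed.

a. The form $q^*\beta$ is square integrable on $X$, and it is
$\p$-closed on $X$ in the sense of currents.

b. If $q^*\beta$ is $\p$-exact on $\Xss$, then $\beta$ is $\p$-exact.
\end{Thm}

This is proved in Section~\ref{S:proof}. We first deduce the main
result from it.

\subsection{Proof of Theorem~\ref{T:A}}
By Corollary~\ref{C:inj}, only the surjectivity of $\rho$ remains. Let
$\kappa$ be the natural map from $H^j(\Xss,\calO(L))^G$ to the
Dolbeault cohomology of $\Xss$ with values in $L$. By \eqref{E:q},
every $c\in H^j(\Xss,\calO(L))^G$ is the pull-back of the class of a
closed form $\beta$ on $X_0$, and then $\kappa(c)=[q^*\beta]$. Part~b
of Theorem~\ref{T:pull} shows that $\kappa$ is injective.

By part~a, $q^*\beta$ is a closed $K$-invariant current on $X$.
Dolbeault cohomology can be computed with currents, so this current
defines a class $\tilde c\in H^j(X,\calO(L))^G$. Its restriction to
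$\Xss$ satisfies $\kappa(\rho(\tilde c))=[q^*\beta]=\kappa(c)$. Hence
$\rho(\tilde c)=c$. \qed

\section{Proof of Theorem~\ref{T:pull}}\label{S:proof}

\subsection{Proof of part a}
We use two classical facts.
\begin{enumerate}
\item[(i)] The smooth part of a closed subvariety of a compact
Hermitian manifold has finite volume \cite[\S0.2]{GH}.
\item[(ii)] Let $Z$ be a nowhere dense analytic subset of a complex
manifold. A form with $L^2_{loc}$ coefficients which is $\p$-closed
outside $Z$ is $\p$-closed everywhere as a current
\cite[Lemme~6.9]{De82}.
\end{enumerate}
In view of (ii), it is enough to prove that $q^*\beta$ is square
integrable.

Choose invariant sections $s_0,\dots,s_N$ of a power $L^d$, $d>0$,
whose common zero set is $X\setminus\Xss$. They descend to sections of
$L_0^d$ without common zeros. Fix a Hermitian metric $|\cdot|_0$ on
$L_0$, and pull it back to $L|_{\Xss}$. For a non-zero vector
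$\ell\in L|_{\Xss}$,
\[
   \frac{|\ell|^{2d}}{|\ell|_0^{2d}}\ =\
   \frac{\sum|s_l|^2}{\sum|s_l|_0^2}.
\]
On the right, the numerator is continuous on $X$, and the denominator
is continuous and positive on $X_0$. Hence the ratio is bounded, and
it suffices to show that $\int_{\Xss}|q^*\beta|_0^2\,dV<\infty$.

For a scalar $(0,j)$-form $\eta$ one has
$|\eta|^2dV=c_{n,j}\,\eta\wedge\bar\eta\wedge\omega^{n-j}$, with a
constant $c_{n,j}$. Let $\theta$ be the smooth $(j,j)$-form on $X_0$
obtained from $\beta\wedge\bar\beta$ by means of the metric
$|\cdot|_0$. Let $\Gamma\subset X\times X_0$ be the graph of $q$, and
let $p_1,p_2$ be the projections of $X\times X_0$ onto its factors.
Then
\[
   \int_{\Xss}|q^*\beta|_0^2\,dV\ =\
   c_{n,j}\int_{\Xss}q^*\theta\wedge\omega^{n-j}\ =\
   c_{n,j}\int_\Gamma p_2^*\theta\wedge p_1^*\omega^{n-j}.
\]
The last integrand is a smooth form on the compact manifold
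$X\times X_0$. Since $q$ is algebraic, $\Gamma$ is a smooth open
subset of a closed subvariety, and it has finite volume by (i). So the
integral is finite. \qed

\subsection{Proof of part b}
Take an affine open cover $\{W_l\}$ of $X_0$. The sets $q^{-1}(W_l)$
are affine as well. Thus the \v Cech complexes of holomorphic sections
for these two covers compute the Dolbeault cohomology of $X_0$ and of
$\Xss$. Let $W\subset X_0$ be open. A $K$-invariant holomorphic
section of $L$ over $q^{-1}(W)$ is $G$-invariant, so it is the
pull-back of a holomorphic section of $L_0$ over $W$. Averaging over
$K$ is therefore a map of \v Cech complexes which is left inverse to
$q^*$. Hence $q^*$ is injective on Dolbeault cohomology. \qed

\medskip
Theorems~\ref{T:A} and \ref{T:B} are now proved.

\section{Actions which are not free}\label{S:sing}

Here we recover Teleman's theorem for $L$ on a smooth variety. Only
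the proof of surjectivity has to be changed. In place of
Theorem~\ref{T:pull} we use Hironaka's elimination of indeterminacy
\cite{Hi}.

\begin{Thm}
The map $\rho$ is an isomorphism for every action of $G$.
\end{Thm}
\begin{proof}
By Corollary~\ref{C:inj}, we may assume that $\Xss\ne\emptyset$ and
need only prove surjectivity. Let $q:\Xss\to X_0$ be the Mumford
quotient, now a possibly singular projective variety. Choose
$s_0,\dots,s_N$ as in Section~\ref{S:proof}. Then, cf.\ \cite{MFK},
the affine sets $\{s_l\ne0\}$ are the preimages of open sets $W_l$
covering $X_0$, and $(q_*\calO_{\Xss})^G=\calO_{X_0}$. For a non-empty
$I\subset\{0,\dots,N\}$ put $W_I=\bigcap_{l\in I}W_l$.

By \cite{Hi}, there is a composition $\pi:\tilde X\to X$ of blow-ups
with smooth centers, an isomorphism over $\Xss$, such that $q$ extends
to a morphism $f:\tilde X\to X_0$. Such blow-ups do not change the
cohomology of a line bundle:
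$H^j(\tilde X,\calO(\pi^*L))=H^j(X,\calO(L))$.

As $G$ is reductive, a class $c\in H^j(\Xss,\calO(L))^G$ is
represented by a \v Cech cocycle of invariant sections $\sigma_I$ of
$L$ over the sets $q^{-1}(W_I)$. For $l\in I$, the invariant function
$\sigma_I^d/s_l$ equals $h\circ q$, with $h$ regular on $W_I$. So
$\sigma_I^d=(h\circ f)\,\pi^*s_l$ is regular on $f^{-1}(W_I)$. Since
$\tilde X$ is smooth, $\sigma_I$ itself is a regular section of
$\pi^*L$ over $f^{-1}(W_I)$. By continuity, these extensions form a
cocycle on $\tilde X$. Thus $c$ is the restriction of a class in
$H^j(X,\calO(L))$. The average of this class over $K$ is invariant and
also restricts to $c$.
\end{proof}

\end{document}
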